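\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,indentfirst}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{A short proof of the droplet expansion for a time-domain wave equation with variable speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Senapati, Sini and Wang recover the speed and the source in a scalar wave equation from the echo of a droplet of size $a$ and bulk modulus of order $a^2$. Their main theorem is a pointwise expansion of this echo in terms of the eigen-system of the Newtonian operator. We give a short proof of it. One weighted resolvent bound controls the field inside the droplet, and one test function gives the strength of the echo. The proof uses neither smoothness of the speed nor any condition on its geodesics. The original statement needs two corrections, and we show that both are necessary: two of its four terms change sign, and the remainder is $O(a^2)$ at almost every, but not at every, location of the droplet. We also deduce the reconstruction formula, for smooth droplets of any shape.
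\end{abstract}

\section{Introduction and statement of the results}

\subsection{Introduction}

Fix $T>0$ and a smooth bounded domain $\Omega\subset\R^3$. The background speed $c_0$ is a measurable function which lies between two positive constants and equals a constant $c_e$ outside $\Omega$. A source $J(x,t)$, vanishing for $x\notin\Omega$, emits the wave $v$ given by
\begin{equation}\label{model_v}
c_0^{-2}v_{tt}-\Delta v=J\quad\text{in }\R^3\times(0,T),\qquad v|_{t=0}=v_t|_{t=0}=0.
\end{equation}
A droplet at $z\in\Omega$ is a set $D=z+aB$, where $a\ll1$ and $B$ is a smooth bounded domain with $0\in B$. It changes the speed to
\[
c=c_1\ \text{ in }D,\qquad c=c_0\ \text{ outside }D,
\]
where the constant $c_1$ satisfies $c_1\sim a$. The same source then emits the wave $u$ given by
\begin{equation}\label{model_u}
c^{-2}u_{tt}-\Delta u=J\quad\text{in }\R^3\times(0,T),\qquad u|_{t=0}=u_t|_{t=0}=0.
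\end{equation}
The inverse problem is to find $c_0$ and $J$ from the echo $w:=u-v$, recorded at one point of $\partial\Omega$ while $z$ ranges over $\Omega$.

\medskip
For constant $c_0$, Sini and Wang \cite{SW} expanded $w$ as $a\to0$ and used the expansion to recover $J$. Their method is implemented numerically in \cite{HSW}. Variable speeds were treated by Senapati, Sini and Wang \cite{SSW}, and gas bubbles by Senapati and Sini \cite{SS}. All these works analyze a Lippmann--Schwinger equation in the time domain. In \cite{SSW}, the progressing wave expansion of the Green's function is inserted into that equation, and a rough bound for $u$ in $D$ is then improved in two rounds.

The work closest to ours in method is that of Mantile and Posilicano \cite{MP}. For a constant background and sources supported outside the droplet, they obtain an expansion with remainder $o(a)$ in $L^2(\R^3)$ over long times. We share three ingredients with them: the self-adjointness of $c^2\Delta$ in a weighted space, the spectral inversion of the Newtonian model problem, and Laplace inversion along a vertical line. The passage from bounds polynomial in the frequency to time-domain estimates goes back to Bamberger and Ha Duong \cite{BH} and Lubich \cite{L}. It is applied to the Lippmann--Schwinger equation in \cite{LM} and to small obstacles in \cite{KS}.

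\medskip
The purpose of this note is to prove the pointwise expansion of \cite{SSW} directly. The main observation is that $w$ solves the equation \emph{with} the droplet, with a source located \emph{in} the droplet. In the weighted resolvent bound, the large contrast then appears on both sides and cancels.

\subsection{Statement of the results}

As in \cite{SSW}, we assume $J\in H^{13}_0(0,T;L^2(\Omega))$. This means that $J$ is the restriction of a function in $H^{13}(\R;L^2(\Omega))$ which is \emph{causal}, i.e.\ zero for $t<0$. We set
\[
j(y):=\|J(y,\cdot)\|_{H^{13}(0,T)},\qquad
\Lambda_a(z):=\|j\|_{L^2(\Omega)}+\int_\Omega\frac{j(y)\,dy}{|y-z|\,(|y-z|+a)},\quad a\ge0 .
\]
Let $\{\lambda_n,e_n\}$ be a real orthonormal eigen-system of the Newtonian operator
\[
\mathcal N_Df(x)=\int_D\frac{f(y)}{4\pi|x-y|}\,dy,
\]
which is compact, self-adjoint and positive on $L^2(D)$. Define
\begin{gather}
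\omega_n:=\frac{c_1}{\sqrt{\lambda_n}},\qquad
\beta_n:=\frac1{\lambda_n}\Big(\int_De_n\,dy\Big)^2,\nonumber\\
Q(t):=\sum_{n=1}^\infty\beta_n\Big(v(z,t)-\omega_n\int_0^t\sin[\omega_n(t-\tau)]\,v(z,\tau)\,d\tau\Big).\label{def_Q}
\end{gather}
All fields are extended by zero to $t<0$, and $*$ is convolution in time.

The Green's function $G(x,t;y)$ is the causal solution of $c_0^{-2}G_{tt}-\Delta_xG=\delta(t)\delta(x-y)$. In \cite{SSW} it is assumed that
\begin{equation}\label{geodesic}
\begin{gathered}
c_0\in C^{15}(\overline\Omega),\text{ and two points of $\Omega$ are always joined in $\Omega$ by exactly one}\\
\text{geodesic of the metric $c_0^{-2}dx^2$, which extends to $\partial\Omega$.}
\end{gathered}
\end{equation}
In that case one has the travel time $\zeta(x,z)$ and the amplitude $\sigma(x,z)>0$ of geometrical optics, and $g$ is defined by
\begin{equation}\label{def_g}
G(x,t;z)=\kappa(x,z)\,\delta(t-\zeta(x,z))+g(x,t;z),\qquad
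\kappa(x,z):=\frac{\sigma(x,z)}{4\pi c_0(z)\zeta(x,z)} .
\end{equation}
In the first theorem, \eqref{def_g} is only a notation. An integral against $g$ stands for a convolution of causal distributions, and it is an ordinary integral whenever $g$ is integrable.

\begin{theorem}\label{thm_main}
Let $z\in\Omega$, and let $V\subset\subset\Omega$ be a fixed open neighbourhood of $z$. For small $a$, $x\in\overline\Omega\setminus V$ and $t\in(0,T)$, we have
\begin{equation}\label{compact}
w(x,t)=-\big(G(x,\cdot\,;z)*Q\big)(t)+E(x,t),
\end{equation}
where, with $C$ independent of $a$, $x$ and $J$,
\begin{equation}\label{remainder}
\sup_{0<t<T}|E(x,t)|+\|E_t(x,\cdot)\|_{L^2(0,T)}\le C\Lambda_a(z)\,a^2 .
\end{equation}
In particular, under \eqref{geodesic} and with $\kappa=\kappa(x,z)$, $\zeta=\zeta(x,z)$,
\begin{align}
w(x,t)={}&\kappa\sum_{n=1}^\infty\beta_n\omega_n\int_0^{t-\zeta}\sin[\omega_n(t-\tau-\zeta)]\,v(z,\tau)\,d\tau\nonumber\\
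&+\sum_{n=1}^\infty\beta_n\omega_n\int_0^t\!\int_0^{t-\tau}\sin[\omega_n(t-\tau-\tau')]\,g(x,\tau';z)\,v(z,\tau)\,d\tau'\,d\tau\nonumber\\
&-\kappa\sum_{n=1}^\infty\beta_n\,v(z,t-\zeta)
-\sum_{n=1}^\infty\beta_n\int_0^tg(x,t-\tau;z)\,v(z,\tau)\,d\tau+E(x,t).\label{expansion}
\end{align}
The series converge absolutely and uniformly in $t$. The remainder is $O(a^2)$ whenever $\Lambda_0(z)<\infty$. This condition holds for almost every $z$, and for every $z$ near which $j\in L^q$ for some $q>3$. At all other points the remainder is $O(a^{3/2})$.
\end{theorem}

\begin{remark}\rm
Formula \eqref{expansion} is \cite[Theorem 1.1]{SSW}, with two corrections. There, the first two series carry a minus sign, and the remainder $O(a^2)$ is asserted at every $z$. We show in Section \ref{sec_disc} that both assertions are false, even for $c_0\equiv1$, and that the exponent $3/2$ cannot be raised at the exceptional points. For constant $c_0$, our signs agree with \cite[Theorem 2.1]{HSW}.
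\end{remark}

The reconstruction operator of \cite{SSW} is built from $g$, and its definition presupposes that
\begin{equation}\label{tail}
g(x,\cdot\,;z)\text{ is an integrable function on $(-\infty,T)$ which vanishes for }t<\zeta(x,z).
\end{equation}
This property concerns the background alone. It is taken in \cite{SSW} from the progressing wave expansion of Romanov \cite[Theorem 4.1]{R}. We do not reprove it, and we list it as a hypothesis.

\begin{theorem}\label{thm_rec}
Let $x\in\partial\Omega$, $z\in\Omega$ and $\zeta=\zeta(x,z)<T$, and assume \eqref{geodesic} and \eqref{tail}. There is an invertible linear operator $\mathbb A$ on $L^2(0,T)$, independent of $J$, such that
\begin{equation}\label{reconstruction}
\big|v(z,t)-\mathbb Aw(x,\cdot)(t+\zeta)\big|\le C\Lambda_a(z)\,a,\qquad 0<t<T-\zeta .
\end{equation}
Suppose also that, for a.e.\ $y\in\Omega$, there is no interval $(0,\delta)$ on which $J(y,\cdot)$ vanishes identically. Then there is a set $\mathcal W\subset\Omega$ of full measure, hence dense, with the following property. If $z\in\mathcal W$, the function $\mathbb A^{-1}[v(z,\cdot-\zeta)]$ vanishes on $(0,\zeta)$ and does not vanish identically on any interval $(\zeta,\zeta+\delta)$.
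\end{theorem}

This corresponds to \cite[Theorem 1.3]{SSW}, with the non-vanishing hypothesis and conclusion written in the form used in the proof given there. The error in \eqref{reconstruction} is $O(a)$ whenever $\Lambda_0(z)<\infty$. To reach all $t<T$, one records the echo up to time $T+\zeta$. The function $\mathbb A^{-1}[v(z,\cdot-\zeta)]$ is the leading term of the echo. Its onset gives $\zeta(x,z)$, and hence $c_0(z)=|\nabla_z\zeta(x,z)|^{-1}$. Then \eqref{reconstruction} gives $v$, and \eqref{model_v} gives $J$.

\medskip
The proofs are simpler than those of \cite{SSW} in three respects.
\begin{enumerate}
\item The bound of order $a^{3/2}$ for the field in $L^2(D)$ follows from the single line \eqref{key}. There is no bootstrap.
\item The proof of \eqref{compact} uses no rays and no progressing wave expansion. What it needs about $G$ follows from the resolvent identity.
\item The operator $\mathbb A$ is a product of two Neumann series. This replaces the Bessel functions and the Riesz basis which confine the construction in \cite{SSW} to spherical droplets.
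\end{enumerate}

Below, $X\preceq Y$ means $X\le CY$ with $C$ independent of $a$, of $J$, of the Laplace variable $s$ and of the running points. We write $\|\cdot\|$ for the norm of $L^2(\R^3)$ and of operators on it, and $\|\cdot\|_D$ for the norm of $L^2(D)$.

\section{Preliminaries}

Let $\{\tilde\lambda_n,\tilde e_n\}$ be the eigen-system of $\mathcal N_B$. By scaling, $\lambda_n=a^2\tilde\lambda_n$ and $\int_De_n=a^{3/2}\int_B\tilde e_n$, so $\beta_n/a$ does not depend on $a$. Let $\phi_n$ be the Newtonian potential of $e_n\mathbf 1_D$ in $\R^3$. Then $-\Delta\phi_n=e_n\mathbf 1_D$, and $\phi_n=\lambda_ne_n$ in $D$. Hence
\begin{equation}\label{orth}
\int_{\R^3}\nabla\phi_n\cdot\nabla\phi_m\,dx=\lambda_n\delta_{nm}.
\end{equation}
If $\chi\in C_c^\infty(\R^3)$ equals $1$ on $D$, then $\int\nabla\chi\cdot\nabla\phi_n=\int_De_n$, and Bessel's inequality gives $\sum\beta_n\le\|\nabla\chi\|^2<\infty$. The $\beta_n$ do not all vanish, since $\{e_n\}$ is a basis. Therefore
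\begin{equation}\label{beta}
\beta:=\sum_{n=1}^\infty\beta_n=C_B\,a,\qquad 0<C_B<\infty .
\end{equation}

\subsection{A-priori estimates}

For real $\omega$, we have $\Re\big(\bar s(s^2+\omega^2)\big)=\Re s\,(|s|^2+\omega^2)$. Thus
\begin{equation}\label{scalar}
|s^2+\omega^2|\ge\frac{\Re s}{|s|}\,(|s|^2+\omega^2)\ge\max\{|s|,\omega\},\qquad \Re s\ge1,\ \omega\ge0 .
\end{equation}

\begin{lemma}\label{lem_energy}
For $\Re s\ge1$ and $f\in L^2(\R^3)$, the equation $(-\Delta+s^2c^{-2})\phi=f$ has a unique solution $\phi\in H^2(\R^3)$, and
\[
\|c^{-1}\phi\|\le|s|^{-1}\|cf\| .
\]
The same holds with $c_0$ in place of $c$.
\end{lemma}

\noindent\textbf{Proof.}
The operator $L=-c^2\Delta$ with domain $H^2(\R^3)$ is associated with the closed form $\int|\nabla\phi|^2$ in $L^2(\R^3,c^{-2}dx)$. So it is self-adjoint and non-negative in that space. The equation reads $(L+s^2)\phi=c^2f$, and the claim follows from the spectral theorem and \eqref{scalar}.\done

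We extend $J$ to a causal function supported in $t\le T+1$, by a fixed Sobolev extension operator acting in $t$. This does not change $u$ or $v$ for $t<T$. In Duhamel's formula $u=L^{-1/2}\sin(tL^{1/2})*(c^2J)$, time derivatives can be put on $J$. Together with \eqref{model_u}, this shows that $u\in C^2(\R;H^2(\R^3))$, with at most linear growth in $t$, and likewise for $v$. Hence the Laplace transforms $\hat u=\int_0^\infty e^{-st}u\,dt$ and $\hat v$ belong to $H^2(\R^3)$, are continuous in $x$, and satisfy
\begin{equation}\label{laplace}
(-\Delta+s^2c^{-2})\hat u=\hat J=(-\Delta+s^2c_0^{-2})\hat v .
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{plancherel}
\int_{\Re s=1}|s|^{26}\,|\hat J(y,s)|^2\,|ds|\preceq j(y)^2\qquad\text{for a.e. }y\in\Omega .
\end{equation}

\subsection{Structure of the Green's function}

Let $R:=(-\Delta+s^2c_0^{-2})^{-1}$. Iterating the resolvent identity is a standard way to estimate its kernel; see \cite[Appendix B]{AS} for a recent use with droplets. Here we keep track of the powers of $|s|$.

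\begin{lemma}\label{lem_green}
For $\Re s\ge1$, the operator $R$ has a symmetric kernel $\hat G(x,y)$, which is the Laplace transform of $G(x,\cdot\,;y)$. For $f\in L^2(\R^3)$ and $x,x',y\in\overline\Omega$ with $y\ne x,x'$,
\begin{align}
\|Rf\|_{L^\infty}&\preceq|s|\,\|f\|,\label{G1}\\
\Big|\hat G(x,y)-\frac1{4\pi|x-y|}\Big|&\preceq|s|^3,\label{G2}\\
|\hat G(x,y)-\hat G(x',y)|&\preceq|s|^6\,\frac{|x-x'|}{|x-y|\,|x'-y|}.\label{G3}
\end{align}
\end{lemma}

\noindent\textbf{Proof.}
The free resolvent $R_e:=(-\Delta+s^2c_e^{-2})^{-1}$ has the kernel
\[
\Phi_y(x)=\frac{e^{-s|x-y|/c_e}}{4\pi|x-y|},\qquad\text{with}\quad
\|\Phi_y\|\preceq1,\quad\Big|\Phi_y(x)-\frac1{4\pi|x-y|}\Big|\preceq|s| .
\]
The function $b:=s^2(c_e^{-2}-c_0^{-2})$ vanishes outside $\Omega$, and $|b|\preceq|s|^2$. Lemma \ref{lem_energy} gives $\|R\|\preceq|s|^{-1}$. The resolvent identity reads
\[
R=R_e(I+bR)=(I+Rb)R_e=R_e+R_e(b+bRb)R_e .
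\]
Its first form and the Cauchy--Schwarz inequality give \eqref{G1}. Its last form shows that $R$ has the kernel
\begin{equation}\label{kernel}
\hat G(x,y)=\Phi_y(x)+\int_\Omega\Phi_x\,(b+bRb)\Phi_y\,d\eta .
\end{equation}
This kernel is symmetric because $\int f_1\,Rf_2=\int f_2\,Rf_1$. Since $\|b+bRb\|\preceq|s|^3$, we get \eqref{G2}.

By \eqref{kernel}, $\hat G(\cdot,y)=\Phi_y+Rb\Phi_y$. This function is holomorphic and polynomially bounded in $s$, and it solves $(-\Delta+s^2c_0^{-2})\hat G(\cdot,y)=\delta_y$. It is therefore the Laplace transform of the causal fundamental solution $G$. Moreover, \eqref{kernel} becomes
\begin{equation}\label{kernel2}
\hat G(x,y)=\Phi_y(x)+\int_\Omega\Phi_\eta(x)\,b(\eta)\,\hat G(\eta,y)\,d\eta .
\end{equation}
The derivative of $e^{-sr/c_e}/r$ with respect to $1/r$ is $(1+sr/c_e)e^{-sr/c_e}$, which is $O(|s|)$ for $r\le\operatorname{diam}\Omega$. Hence
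\[
|\Phi_y(x)-\Phi_y(x')|\preceq|s|\,\Big|\frac1{|x-y|}-\frac1{|x'-y|}\Big|\le|s|\,\frac{|x-x'|}{|x-y|\,|x'-y|}.
\]
We apply this to both terms of \eqref{kernel2}, noting that $|b(\eta)\hat G(\eta,y)|\preceq|s|^5/|\eta-y|$ by \eqref{G2}. As $|x'-y|\preceq1$, the estimate \eqref{G3} follows from the classical bound
\[
\int_\Omega\frac{d\eta}{|x-\eta|\,|\eta-y|\,|x'-\eta|}
\le\frac1{|x-y|}\int_\Omega\Big(\frac1{|x-\eta|}+\frac1{|\eta-y|}\Big)\frac{d\eta}{|x'-\eta|}
\preceq\frac1{|x-y|},
\]
which uses only the triangle and Cauchy--Schwarz inequalities.\done

\section{Proof of Theorem \ref{thm_main}}

Let $\Re s=1$. Take $a$ so small that $c_1\le\inf c_0$ and $\operatorname{diam}D\le\frac12\operatorname{dist}(z,\partial V)$. Put
\[
p:=c^{-2}-c_0^{-2},\qquad F:=s^2p\,\hat u .
\]
Both functions vanish outside $D$, and $0\le p\le c_1^{-2}$. By \eqref{laplace}, the echo satisfies two equations:
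\begin{equation}\label{two}
(-\Delta+s^2c^{-2})\hat w=-s^2p\,\hat v,\qquad\qquad
\hat w=-\int_D\hat G(\cdot,y)F(y)\,dy .
\end{equation}

\medskip\noindent\textbf{Step 1. The field in the droplet.}
Lemma \ref{lem_energy}, applied to the first equation in \eqref{two}, gives
\begin{equation}\label{key}
c_1^{-1}\|\hat w\|_D\le\|c^{-1}\hat w\|\le|s|\,\|c\,p\,\hat v\|\le c_1^{-1}|s|\,\|\hat v\|_D .
\end{equation}
The factor $c_1^{-1}$ cancels. Since $\|\hat v\|_D\preceq a^{3/2}|s|\,\|\hat J\|$ by \eqref{G1}, we obtain
\begin{equation}\label{size}
\|\hat u\|_D\preceq a^{3/2}|s|^2\|\hat J\|,\qquad\|F\|_{L^1(D)}\preceq a\,|s|^4\|\hat J\| .
\end{equation}

\medskip\noindent\textbf{Step 2. The integral of $F$.}
In $D$ we have $c_1^2s^{-2}F=\hat v+\hat w-c_1^2c_0^{-2}\hat u$. The second equation in \eqref{two} turns this into
\begin{equation}\label{inner}
(c_1^2s^{-2}+\mathcal N_D)F=\hat v-r,\qquad
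r:=c_1^2c_0^{-2}\hat u+\int_D\Big(\hat G(\cdot,y)-\frac1{4\pi|\cdot-y|}\Big)F(y)\,dy .
\end{equation}
By \eqref{G2} and \eqref{size}, $\|r\|_D\preceq a^{5/2}|s|^7\|\hat J\|$. We test \eqref{inner} with the solution $\psi$ of $(c_1^2s^{-2}+\mathcal N_D)\psi=1$. By \eqref{scalar} and \eqref{beta},
\begin{equation}\label{psi}
\psi=\sum_{n=1}^\infty\frac{s^2}{s^2+\omega_n^2}\,\frac{\int_De_n}{\lambda_n}\,e_n,\qquad
\|\psi\|_D^2\le|s|^4\sum_{n=1}^\infty\frac{\beta_n}{\omega_n^2\lambda_n}=\frac{|s|^4\beta}{c_1^2}\preceq\frac{|s|^4}{a}.
\end{equation}
As the kernel of $\mathcal N_D$ is symmetric, we get
\begin{equation}\label{charge}
\Big|\int_DF-\int_D\psi\,\hat v\Big|=\Big|\int_D\psi\,r\Big|\preceq a^2|s|^9\|\hat J\| .
\end{equation}

\medskip\noindent\textbf{Step 3. Freezing $\hat G$ and $\hat v$ at $z$.}
For $x\in\overline\Omega\setminus V$ and $y\in D$, Lemma \ref{lem_green} gives $|\hat G(x,z)|\preceq|s|^3$ and $|\hat G(x,y)-\hat G(x,z)|\preceq a|s|^6$. Hence, by \eqref{two}, \eqref{size} and \eqref{charge},
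\begin{equation}\label{every}
\Big|\hat w(x)+\hat G(x,z)\int_D\psi\,\hat v\Big|\preceq a^2|s|^{12}\|\hat J\| .
\end{equation}
Next, for every $y\in\Omega$ we have $\big\||\cdot-y|^{-1}\big\|_D\preceq a^{3/2}/(|y-z|+a)$. This is clear if $|y-z|\ge2\operatorname{diam}D$. Otherwise $D$ lies in a ball of radius $O(a)$ about $y$, and the norm is $O(a^{1/2})$. Since $\hat v=R\hat J$, the bound \eqref{G3} and Minkowski's inequality now yield
\begin{equation}\label{osc}
\|\hat v-\hat v(z)\|_D\preceq a^{5/2}|s|^6\int_\Omega\frac{|\hat J(y,s)|\,dy}{|y-z|\,(|y-z|+a)} .
\end{equation}
Finally, the Laplace transform of \eqref{def_Q} is
\[
\hat Q=\hat v(z)\sum_{n=1}^\infty\beta_n\Big(1-\frac{\omega_n^2}{s^2+\omega_n^2}\Big)=\hat v(z)\int_D\psi .
\]
By \eqref{psi}, \eqref{every} and \eqref{osc}, the function $\hat E:=\hat w(x)+\hat G(x,z)\hat Q$ therefore satisfies
\begin{equation}\label{final}
|\hat E|\preceq a^2|s|^{12}\Big(\|\hat J\|+\int_\Omega\frac{|\hat J(y,s)|\,dy}{|y-z|\,(|y-z|+a)}\Big).
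\end{equation}

\medskip\noindent\textbf{Step 4. Back to the time domain.}
Multiply \eqref{final} by $|s|$ and take the $L^2$ norm on the line $\Re s=1$. Plancherel's theorem, Minkowski's inequality and \eqref{plancherel} give
\[
\|e^{-t}E(x,\cdot)\|_{H^1(\R)}\preceq\Lambda_a(z)\,a^2 .
\]
Since $H^1(\R)\subset L^\infty(\R)$, this proves \eqref{compact} and \eqref{remainder}.

Inserting \eqref{def_Q} and \eqref{def_g} into \eqref{compact} gives \eqref{expansion}. By \eqref{scalar}, we have $\omega_n^2/|s^2+\omega_n^2|\le|s|$. So, in \eqref{def_Q} and in each series of \eqref{expansion}, the transform of the $n$-th term is $O(\beta_n|s|^5\|\hat J\|)$. This bound is summable in $n$ and integrable on $\Re s=1$. It justifies the termwise transforms and gives absolute and uniform convergence on $(0,T)$.

It remains to bound $\Lambda_a$. Clearly $\Lambda_a\le\Lambda_0$. By Fubini's theorem $\Lambda_0\in L^1(\Omega)$, so $\Lambda_0(z)<\infty$ for almost every $z$. By H\"older's inequality, $\Lambda_0(z)<\infty$ if $j\in L^q$ near $z$ with $q>3$. For every $z$, the Cauchy--Schwarz inequality gives $\Lambda_a(z)\le\big(1+\sqrt{4\pi/a}\,\big)\|j\|_{L^2(\Omega)}$.\done

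\section{Proof of Theorem \ref{thm_rec}}

We first show that the oscillating part of $Q$ is small when $\Re s$ is large.

\begin{lemma}\label{lem_sum}
For $\Re s\ge1$, we have $\displaystyle\sum_{n=1}^\infty\frac{\beta_n\omega_n^2}{|s^2+\omega_n^2|}\preceq\frac a{\Re s}$.
\end{lemma}

\noindent\textbf{Proof.}
Put $\ell:=|s|$ and $\mu_n:=\tilde\lambda_n^{-1}\int_B\tilde e_n$. Then $\omega_n^2\sim\tilde\lambda_n^{-1}$ and $\beta_n\omega_n^2\preceq a\mu_n^2$. By \eqref{scalar}, it suffices to prove that, uniformly in $N$,
\[
S:=\sum_{n\le N}\frac{\mu_n^2}{\ell^2+\tilde\lambda_n^{-1}}\preceq\frac1\ell .
\]
Let $\mu\in C(\partial B)$ be the equilibrium density of $B$, whose single layer potential equals $1$ on $B$. Up to sign, it is the normal derivative of the solution of the exterior Dirichlet problem with boundary value $1$. By Fubini's theorem, $\int_B\tilde e_n=\int_{\partial B}\mu\,\mathcal N_B\tilde e_n$, that is, $\mu_n=\int_{\partial B}\mu\,\tilde e_n$. The function $f:=\sum_{n\le N}\mu_n(\ell^2+\tilde\lambda_n^{-1})^{-1}\tilde e_n$ therefore satisfies
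\[
\int_{\partial B}\mu f=S,\qquad\ell^2\|f\|^2_{L^2(B)}+\|\nabla f\|^2_{L^2(B)}\le S,
\]
where the inequality comes from \eqref{orth}, written for $B$. The trace inequality with parameter $\ell\ge1$, see \cite[Theorem 1.5.1.10]{G}, gives
\[
S^2\preceq\|f\|^2_{L^2(\partial B)}\preceq\ell\,\|f\|^2_{L^2(B)}+\ell^{-1}\|\nabla f\|^2_{L^2(B)}\le S/\ell ,
\]
and the claim follows.\done

Continue $g(x,\cdot\,;z)$ by zero beyond $T$. For $f\in L^2(0,T)$, define
\[
\mathcal Sf:=\sum_{n=1}^\infty\beta_n\omega_n\sin(\omega_n\,\cdot)*f,\qquad
\mathcal Tf:=g(x,\cdot+\zeta;z)*f .
\]
Give $L^2(0,T)$ the equivalent norm $\|e^{-\gamma t}f\|_{L^2(0,T)}$, with $\gamma\ge1$. By Lemma \ref{lem_sum} and Plancherel's theorem on $\Re s=\gamma$, the series for $\mathcal S$ converges strongly, and $\mathcal S$ has norm $O(a/\gamma)$. The norm of $\mathcal T$ is at most $\int_0^Te^{-\gamma t}|g(x,t+\zeta;z)|\,dt$, which tends to zero as $\gamma\to\infty$. In view of \eqref{beta}, we can fix $\gamma$, independently of $a$, so that these norms are at most $\beta/2$ and $\kappa/2$, respectively. Then
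\[
\mathbb A:=-(\beta I-\mathcal S)^{-1}(\kappa I+\mathcal T)^{-1}
\]
is a product of two Neumann series, and its norm is $O(a^{-1})$. The operators $\mathcal S$ and $\mathcal T$ commute with $f\mapsto\int_0^tf$, and they preserve the property of vanishing on an interval $(0,t_0)$. Hence the same is true of $\mathbb A$ and $\mathbb A^{-1}$.

Let $\tilde v:=v(z,\cdot-\zeta)$. By \eqref{def_g} and \eqref{tail}, the expansion \eqref{compact} reads
\[
w(x,\cdot)=\mathbb A^{-1}\tilde v+E(x,\cdot).
\]
As $E$ is causal and continuous, $E=\int_0^tE_t$. Thus $\mathbb AE=\int_0^t\mathbb AE_t$, and \eqref{remainder} gives
\[
\sup_{(0,T)}|\mathbb Aw(x,\cdot)-\tilde v|\preceq\|\mathbb AE_t\|_{L^2(0,T)}\preceq\Lambda_a(z)\,a .
\]
This is \eqref{reconstruction}.

For the second assertion, note that $\mathbb A^{-1}\tilde v$ vanishes on $(0,t_0)$ if and only if $\tilde v$ does. So we may take $\mathcal W:=\Omega\setminus\bigcup_{k\ge1}Z_k$, where
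\[
Z_k:=\{y\in\Omega:\ v(y,t)=0\text{ for }0<t<T/k\},
\]
provided that each $Z_k$ has measure zero. The gradient of an $H^1$ function vanishes a.e.\ on its zero set \cite[Lemma 7.7]{GT}. Applying this twice, we get $\Delta v(\cdot,t)=0$ a.e.\ on $Z_k$ for $0<t<T/k$. Also $v_{tt}=0$ there. By \eqref{model_v}, $J=0$ a.e.\ on $Z_k\times(0,T/k)$, and the hypothesis on $J$ forces $|Z_k|=0$.\done

\section{Discussions on Theorem \ref{thm_main}}\label{sec_disc}

We show that both corrections to \cite[Theorem 1.1]{SSW} are necessary. Let $\Omega$ be a ball, $c_0\equiv1$, $c_1=a$ and $x\in\partial\Omega$. Then \eqref{geodesic} holds, $g=0$, and $\hat G(x,z)=e^{-s|x-z|}/(4\pi|x-z|)$. Fix $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ near $z$, and a non-negative $h\in C_c^\infty(0,1)$ with $h\not\equiv0$. In each example we prescribe $v$ and put $J:=v_{tt}-\Delta v$. For $T>1$, this source is compactly supported in $\Omega\times(0,T)$.

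\begin{enumerate}
\item \emph{The sign.} Take $v(y,t)=\chi(y)h(t)$. Then $j$ is bounded, so \eqref{expansion} holds with $E=O(a^2)$. Its first series is $a$ times a function independent of $a$. The Laplace transform of this series,
\[
\hat G(x,z)\,\hat h(s)\sum_{n=1}^\infty\frac{\beta_n\omega_n^2}{s^2+\omega_n^2},
\]
is positive for real $s\ge1$. So, for $T$ large, the series is exactly of order $a$ at some time in $(0,T)$, and the formula with the opposite sign fails. In \cite{SSW}, the sign is lost when the expansion of $u$ in $D$ is differentiated twice in time.

\item \emph{The exceptional points.} Take $v(y,t)=\chi(y)|y-z|^\theta h(t)$ with $\frac12<\theta<1$. Since $|y-z|^{\theta-2}$ is locally square integrable, $J$ is smooth in time with values in $L^2(\Omega)$. Thus all the hypotheses of \cite[Theorem 1.1]{SSW} hold. As $v(z,\cdot)=0$, the four series vanish, whatever their signs, and $w=E$. On the other hand, scaling gives
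\[
\int_D\psi\,\hat v=a^{1+\theta}\,\hat h(s)\,m(s),\qquad
m(s):=s^2\int_B|y|^\theta\,\big[(I+s^2\mathcal N_B)^{-1}1\big](y)\,dy .
\]
The function $m$ is holomorphic in $\Re s>0$, and it is $O(|s|^2)$ on $\Re s=1$ by \eqref{psi}. It is not identically zero, because $m(s)/s^2\to\int_B|y|^\theta dy$ as $s\to0$. Let $\Theta\not\equiv0$ be the inverse Laplace transform of $-\hat G(x,z)\hat h\,m$ along $\Re s=1$. It is continuous and independent of $a$ and $T$. Inverting \eqref{every} as in Step 4, we find
\[
w(x,t)=a^{1+\theta}\,\Theta(t)+O(a^2),\qquad t<T .
\]
Since $w$ is causal, so is $\Theta$, and hence $\Theta(t_0)\ne0$ for some $t_0>0$. For $T>t_0$, the remainder $E(x,t_0)$ is exactly of order $a^{1+\theta}$, so it is not $O(a^2)$. As $\theta$ may be arbitrarily close to $\frac12$, no exponent larger than $3/2$ holds for all $z$ and $J$.

In \cite{SSW}, replacing $v$ by $v(z,\cdot)$ produces an error $O(a^2)$ in $L^2(D)$. Multiplying by the contrast $a^{-2}$ and integrating over $D$ then leaves $O(a^{3/2})$. This replacement is the only obstruction: by \eqref{every}, the remainder in \eqref{compact} is $O(a^2)$ at \emph{every} $z$ if $Q$ is replaced by the inverse Laplace transform of $\int_D\psi\,\hat v$.
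\end{enumerate}

\end{document}
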